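# Chamfer Distance in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Chamfer distance from $A$ to $B$ is $\mathrm{CH}(A,B)=\sum_{a\in A}\min_{b\in B}\|a-b\|$. For sets of $n$ points in $d$ dimensions under any fixed $\ell_p$ norm with rational $p\ge1$, we compute a $(1\pm\varepsilon)$-approximation in time $O(nd+n\varepsilon^{-2}\,\mathrm{polylog}(2/\varepsilon))$. The best previous bound, known for $p\in\{1,2\}$, was $O(nd(\log\log n+\log\frac1\varepsilon)/\varepsilon^2)$. Our running time is the optimal $O(nd)$ for constant $\varepsilon$, and it remains $O(nd)$ for $\varepsilon$ as small as $d^{-1/2}\,\mathrm{polylog}\,d$.

## 1. Introduction

We use the setting of the main theorem of Feng and Indyk [FI]. The input consists of nonempty sets $A,B\subseteq\{0,\dots,U-1\}^d$ of size at most $n$, where $U=n^{O(1)}$. The machine is a randomized word RAM with $\Theta(\log n)$-bit words; in particular, $d\le n^{O(1)}$. Any multiplicative approximation takes $\Omega(nd)$ time, because a single coordinate can decide whether the answer is zero.

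### Previous results

| Reference | Norms | Time for a $(1\pm\varepsilon)$-approximation |
|---|---|---|
| Bakshi, Indyk, Jayaram, Silwal, Waingarten [BIJSW] | $\ell_1,\ell_2$ | $O(nd\log n/\varepsilon^2)$ |
| Feng, Indyk [FI] | $\ell_1$ | $O(nd(\log\log n+\log\frac1\varepsilon)/\varepsilon^2)$ |
| Feng, Woodruff [FW] | $\ell_2$ | $O(nd(\log\log n+\log\frac1\varepsilon)/\varepsilon^2)$ |
| Feng, Woodruff [FW] | $1<p<2$, with $d\ge\mathrm{poly}(\log n,\frac1\varepsilon)$ | $O(nd\,\mathrm{poly}(\log\log n,\log\frac1\varepsilon)/\varepsilon^2)$ |

An intermediate statement in [FW, §2.3] summarizes the cost of [FI] as $O(nd\log\log n+n(d+f/\varepsilon^2)\log(f/\varepsilon^2))$, where $f$ is the approximation factor of a quadtree. That expression omits the last stage of [FI], which performs $\Theta(\varepsilon^{-2})$ exact nearest-neighbor scans at cost $\Theta(nd)$ each. The final bounds of both papers are those in the table.

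All these bounds are superlinear for constant $\varepsilon$, and all contain the product $nd/\varepsilon^2$. We remove both limitations.

### New result

**Theorem 1.** Fix a rational $p\ge1$. There is a randomized algorithm that, given $A$, $B$ and $\varepsilon\in(0,1)$, returns a $(1\pm\varepsilon)$-approximation to the $\ell_p$ Chamfer distance with probability at least $9/10$. Its worst-case running time is
$$O\!\left(nd+\frac{n}{\varepsilon^2}\,\log^{p+7}\big(2\min\{d,1/\varepsilon\}\big)\right).$$

The theorem improves on previous work in three ways.

1. **Optimal time.** For constant $\varepsilon$, the time is $O(nd)$ in every dimension. This closes the $\log\log n$ gap left by [FI] and [FW].
2. **Additive dependence on dimension and accuracy.** The time is $O(nd)$ whenever $\varepsilon\ge d^{-1/2}\log^{(p+7)/2}(2d)$. At $\varepsilon=d^{-0.49}$, for example, we save a factor of at least $d^{0.98}$ over the bounds in the table. Our bound is always $O(nd/\varepsilon^2)$, so it improves every row for all parameter values.
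3. **More norms.** The theorem covers $p>2$, which those papers do not treat. It also covers $1<p<2$ without a lower bound on $d$.

We do not claim that the second term of the running time is optimal.

### Overview and credit

We construct, in expected time $O(nd)$, an unbiased estimator with relative variance $\mathrm{polylog}(d)/d$. There are four steps.

- **Section 2** builds a compressed quadtree in deterministic $O(nd)$ time. Previously, linear time was known for constant $d$ [Ch], and $O(nd\log\log n)$ time in general [FI]. The two-shift trick of [FI] and the importance sampling of [BIJSW] then reduce $A$ to a weighted set $Q$ of at most $d^3$ points.
- **Section 3** builds, in expected $O(nd)$ time, a random tree on $Q\cup B$ that typically stretches a distance by a factor of $\mathrm{polylog}\,d$. It uses random scaling into $\ell_\infty$ in the style of [AKO] and hierarchical random partitions in the style of [Ba].
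- **Section 4** uses tree paths to decide which coordinates of $q-b$ to sample. This estimates a nearest-neighbor distance to relative accuracy $\delta$ in time $n\delta^{-2}\,\mathrm{polylog}\,d$. Other forms of coordinate sampling for nearest neighbors appear in [BBKT, HNSVW]. We also use the two-round tournament of [FI], which is based on [Kl].
- **Section 5** combines many inaccurate estimates with a few accurate ones, using multilevel Monte Carlo [He, Gi]. The estimator makes only one exact nearest-neighbor scan.

### Conventions and standard facts

Throughout, $\|\cdot\|$ is the $\ell_p$ norm, $\mathrm{CH}=\mathrm{CH}(A,B)$, and $r_a=\mathrm{dist}(a,B)$. Hidden constants depend only on $p$ and on the exponents in $n^{O(1)}$.

We assume $U$ is a power of two. By padding with zero coordinates, we also assume that $d$ is a power of two exceeding a sufficiently large constant depending on $p$. Put
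$$L=\log_2d,\qquad S=L^{1+1/p}.$$
Lengths and probabilities are treated as exact real numbers until Section 6, which shows that $O(\log n)$ bits suffice.

We use the following standard facts.

**(F1)** After $O(k)$ preprocessing, one can sample from a given distribution on $k$ items in $O(1)$ time per sample [Vo].

**(F2)** In a rooted tree with $k$ vertices, one can add one *shortcut* from each vertex to an ancestor, in $O(k)$ total time, with the following property. Any ancestor of a vertex can be reached in $O(\log 2k)$ upward steps along edges and shortcuts, and these steps can be found in $O(\log 2k)$ time [My]. Lowest common ancestors take $O(1)$ time after $O(k)$ preprocessing [HT].

**(F3)** If $X$ is a sum of independent indicators and $\mathbb EX\le\mu$, then $\Pr[X\ge6\mu]\le2^{-6\mu}$.

**(F4)** If $\hat\beta$ is the mean of $M$ independent Bernoulli$(\beta)$ variables, then
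$$\Pr\big[\,|\hat\beta^{1/2}-\beta^{1/2}|>\delta\,\big]\le2e^{-M\delta^2}.$$
This follows from the relative-entropy Chernoff bound and the inequality $\mathrm{KL}(\alpha\|\beta)\ge(\sqrt\alpha-\sqrt\beta)^2$.

## 2. Reducing to at most $d^3$ queries

Consider points with $K$-bit coordinates. Two points belong to the same *class of depth $t$* if they agree on the first $t$ bits of every coordinate. The classes of depths $0,\dots,K$ form the *quadtree*. The *compressed quadtree* keeps only the root, the branching nodes and the leaves, each marked with its depth.

**Lemma 2.** For $K=O(\log n)$, the compressed quadtree of at most $2n$ points can be built deterministically in $O(nd)$ time.

*Proof.* Start with the trivial tree for zero coordinates. We show how to add one coordinate in $O(n)$ time.

*Encoding the current tree.* Rank the children of each quadtree node by nonincreasing number of points. Name the child of rank $r$ by the binary expansion of $r$ with its leading $1$ deleted. This name has length $\lfloor\log_2r\rfloor$, and the child holds at most a $1/r$ fraction of its parent's points. Hence the names $u_1,\dots,u_K$ on any root-to-leaf path have total length at most $\log_2(2n)$.

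Give each point the code
$$u_1\#\,u_2\#\cdots u_K\#.$$
It has $O(\log n)$ letters from $\{0,1,\#\}$, so it fits in $O(1)$ words. Two points share a class of depth $t$ exactly when their codes agree through the $t$-th $\#$.

All codes can be computed from the compressed tree in $O(n)$ time. One counting sort of all nodes by size gives the ranks. We then proceed from the root downward. An only child has the empty name, so traversing a compressed edge appends one name and one run of $\#$'s. This takes $O(1)$ word operations.

*Adding a coordinate.* If a point's new coordinate has bits $\omega_1,\dots,\omega_K$, replace its code by
$$u_1\omega_1\#\,u_2\omega_2\#\cdots u_K\omega_K\#.$$
Two points share a depth-$t$ class of the new tree exactly when these strings agree through the $t$-th $\#$.

The replacement takes $O(1)$ time by table lookup. Cut the code into $O(1)$ pieces of $\lceil(\log_2n)/10\rceil$ letters, padding with blanks. A table indexed by a piece and equally many upcoming bits of $\omega$ returns the expanded piece, its length, and the number of bits consumed. A second table, indexed by pairs of pieces, lets us count the $\#$'s in the common prefix of two strings in $O(1)$ time. Both tables have $O(n^{0.4})$ entries and are built once, in $O(n)$ time.

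Radix-sort the new strings lexicographically in $O(n)$ time. Every new class is an interval in this order. The second table gives the depth of the lowest common ancestor of each consecutive pair. A left-to-right scan, keeping the rightmost path on a stack, builds the new compressed tree from these depths in $O(n)$ time. ∎

**Lemma 3.** Let $X,Y\subseteq\{0,\dots,U-1\}^d$ be nonempty sets of size at most $n$. In $O(nd)$ time one can compute a random map $h:X\to Y$ such that, for every $x\in X$,
$$\mathbb E\|x-h(x)\|\le4d^2\,\mathrm{dist}(x,Y).$$
Moreover, $h(x)=x$ whenever $x\in Y$.

*Proof.* Shift all points by a uniform vector in $\{0,\dots,U-1\}^d$ and apply Lemma 2. Two passes over the tree find, for each $x$, the smallest cell containing both $x$ and a point of $Y$, together with such a point. Do this for two independent shifts, and take $h(x)$ from the smaller of the two cells. If $x\in Y$, then $h(x)=x$.

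Otherwise, let $y\in Y$ be nearest to $x$, and put $r=\|x-y\|\ge1$. For $t\ge2d^2$, let $j\ge0$ be the largest integer with $d2^j\le tr$. Cells of side $2^j$ have diameter at most $tr$. One shift puts $x$ and $y$ in different such cells with probability at most
$$\|x-y\|_1/2^j\le 2d^2/t.$$
Thus $\Pr[\|x-h(x)\|>tr]\le(2d^2/t)^2$. Integrating over $t$ gives the claim. ∎

**Lemma 4.** In $O(nd)$ time one can decide whether $\mathrm{CH}=0$. If it is not, one can also compute a random nonempty set $Q\subseteq A\setminus B$ with $|Q|\le\min\{n,d^3\}$, and weights $w_q>0$, such that $F=\sum_{q\in Q}w_qr_q$ satisfies
$$\mathbb EF=\mathrm{CH},\qquad \operatorname{Var}F\le4\,\mathrm{CH}^2/d.$$

*Proof.* Apply Lemma 3 to $(A,B)$. Put $D_a=\|a-h(a)\|\ge r_a$ and $D=\sum_aD_a$. We have $D_a=0$ exactly when $a\in B$. This identifies $A\setminus B$ and decides whether $\mathrm{CH}=0$.

If $d^3\ge n$, take $Q=A\setminus B$ with unit weights. Otherwise, draw $d^3$ independent points with probabilities $D_a/D$, and let $Q$ be the set of points drawn. Each draw of $a$ adds $D/(d^3D_a)$ to its weight. Then $\mathbb E[F\mid h]=\mathrm{CH}$, and
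$$\operatorname{Var}(F\mid h)\le\frac{D}{d^3}\sum_{a\in A\setminus B}\frac{r_a^2}{D_a}\le\frac{D\cdot\mathrm{CH}}{d^3}.$$
The claim follows from $\mathbb ED\le4d^2\,\mathrm{CH}$. ∎

From here through Proposition 9, we fix $Q$ and its weights.

## 3. A low-stretch tree in linear time

For a tree $T$ whose vertices are points, let $\mathrm{len}_T(x,y)$ be the sum of the $\ell_p$ lengths of the edges on the path from $x$ to $y$.

**Proposition 5.** In expected time $O(nd)$ one can build a random rooted tree $T$ on $Q\cup B$ with the following properties. Every point of $B$ is a leaf with its parent in $Q$. For all $q\in Q$, $b\in B$ and $t\ge1$,
$$\Pr\big[\mathrm{len}_T(q,b)>tS\|q-b\|\big]=O(t^{-1/8}).$$

The proof occupies the rest of this section.

### 3.1 Random scaling

Choose independent $\lambda_1,\dots,\lambda_d\in\{1,2,4,\dots,d\}$ with $\Pr[\lambda_i\ge2^j]=2^{-pj}$ for $0\le j\le L$. Define the norm $|v|_*=\max_i\lambda_i|v_i|$. We always have
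$$\|v\|/d\le|v|_*\le d\|v\|.\tag{1}$$

Let $N_v(\theta)$ be the number of coordinates with $\lambda_i|v_i|\ge\theta$. Since $\Pr[\lambda_i\ge t]\le t^{-p}$ for all $t>0$,
$$\Pr[|v|_*\ge\theta]\le\mathbb EN_v(\theta)\le(\|v\|/\theta)^p.\tag{2}$$

Define $\kappa$ by $\kappa^p=20\cdot2^pL$, and put $s=6\kappa^p$. Then $s=O(L)$ and $\kappa s=O(S)$. Call a vector $v$ *good* if both of the following hold:

- $\|v\|\le\kappa|v|_*$.
- $N_v(2^{-j}\rho)\le s2^{pj}$ for every positive $\rho\ge|v|_*$ and every integer $j\ge0$.

**Lemma 6.** A fixed vector is good with probability at least $1-2d^{-10}$.

*Proof.* The zero vector is good. For $v\ne0$, put $\theta=\|v\|/\kappa$.

We first bound $\Pr[|v|_*<\theta]$. This probability is zero if some $|v_i|\ge\theta$, so assume otherwise. The coordinates with $|v_i|<\theta/d$ contribute at most $\theta^p\le\|v\|^p/2$ to $\|v\|^p$. For every other coordinate, $1\le\theta/|v_i|\le d$, so
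$$\Pr[\lambda_i|v_i|\ge\theta]\ge\big(|v_i|/(2\theta)\big)^p.$$
These probabilities sum to at least $\kappa^p/2^{p+1}=10L$. By independence, $\Pr[|v|_*<\theta]\le e^{-10L}\le d^{-10}$.

By (2) and (F3), the probability that $N_v(2^{-j}\theta)>s2^{pj}$ for some $j\ge0$ is at most $\sum_{j\ge0}2^{-s2^{pj}}\le d^{-10}$. If neither failure occurs, then $v$ is good, since $N_v$ is nonincreasing. ∎

For $x\in Q\cup B$, let $G_x$ be the event that all differences of points in $Q\cup\{x\}$ are good. Since $|Q|\le d^3$,
$$\Pr[\neg G_x]\le(d^3+1)^2d^{-10}\le1/d.\tag{3}$$

### 3.2 Construction

Let $g=\lfloor L/(2p)\rfloor\ge1$, and let $J$ be the least multiple of $g$ with $2^J\ge dU$. We call the levels $g,2g,\dots,J$ *checkpoints*.

**Clusters.** We define nested partitions of $Q$ at levels $J,J-1,\dots,0$. The only cluster at level $J$ is $Q$. The *center* of a cluster is its first point in a fixed ordering of $Q$.

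For each $1\le j\le J$, independently choose $\xi_j$ uniformly from $[2^{j-3},3\cdot2^{j-3})$. The *label* of a point $x$ at a level-$j$ cluster with center $c$ is the integer vector with entries
$$\left\lfloor\frac{\lambda_i(x_i-c_i)+\xi_j}{2^{j-1}}\right\rfloor,\qquad i=1,\dots,d.$$
Only $\lfloor\xi_j\rfloor$ affects the labels, so they can be computed with integers. We obtain the children of a cluster by grouping its points by label.

Labels have three properties.

- **(P1)** If $x$ and $y$ have the same label, then $|x-y|_*<2^{j-1}$.
- **(P2)** If $\lambda_i|x_i-c_i|<2^{j-3}$, then entry $i$ of the label of $x$ is zero.
- **(P3)** Over the choice of $\xi_j$, the labels of $x$ and $y$ differ in a given entry with probability at most $4|x-y|_*/2^j$.

The first two are immediate. For (P3), the separating values of $\xi_j$ have measure at most $\lambda_i|x_i-y_i|$ in each period of length $2^{j-1}$, and $\xi_j$ is uniform on an interval of length $2^{j-2}$.

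By (P1) and the choice of $J$, a level-$j$ cluster has $*$-diameter less than $2^j$. In particular, level-$0$ clusters are singletons.

**The tree on $Q$.** The root is the center of $Q$. The parent of any other point $q$ is the center of the lowest cluster containing $q$ whose center is not $q$.

A center remains the center of every lower cluster containing it. Thus, following parents from $q$ visits the distinct centers of the clusters containing $q$, in order. Summing a geometric series gives:

- **(P4)** Two points in the same level-$j$ cluster are joined by a tree path of $*$-length at most $4\cdot2^j$.

**Attaching $B$.** A *descent* of a point $x$ starts at some cluster. It repeatedly moves to the child whose points have the same label as $x$, and stops when there is no such child.

Starting every descent at level $J$ would be too slow. Instead, apply Lemma 3 with fresh randomness to obtain $h:B\to Q$. For $b\in B$, let $j_b$ be the least checkpoint such that
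$$2^{j_b}\ge d^2|b-h(b)|_*,$$
or let $j_b=J$ if there is none. Start the descent of $b$ at the level-$j_b$ cluster containing $h(b)$. Make $b$ a child of the center of the last cluster it visits.

Since $b\ne h(b)$, the choice of $j_b$ and (1) give
$$2^{j_b}\le2^gd^2|b-h(b)|_*\le d^4\|b-h(b)\|.\tag{4}$$
Whenever $b$ visits a level-$j$ cluster with center $c$, we have
$$|b-c|_*\le2^{j+1}.\tag{5}$$
At the starting level, this follows from the choice of $j_b$, or from the choice of $J$ if $j_b=J$. At later levels it follows from (P1).

### 3.3 Running time

Store a label as the sorted list of its nonzero entries. Split each cluster by merge-sorting the labels of its points, and find a child during a descent by binary search. As $|Q|\le d^3$, this uses $O(L)$ label comparisons per point per level.

The *epoch* of a checkpoint $j$ consists of the levels $j,j-1,\dots,j-g+1$. We read all $d$ coordinates of a point only once per epoch.

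When $x\in Q\cup B$ is at a checkpoint-$j$ cluster with center $c_0$, compute, in $O(d)$ time, the sorted list
$$I(x)=\{i:\lambda_i|x_i-(c_0)_i|\ge2^{j-g-3}\}.$$
For points of $Q$, store this list and a pointer to the cluster at every checkpoint.

Suppose that $x$ is at level $j'$ of this epoch, in a cluster with center $c$. Then $c$ belongs to the same checkpoint cluster, so $I(c)$ is also defined relative to $c_0$. For $i\notin I(x)\cup I(c)$,
$$\lambda_i|x_i-c_i|<2^{j-g-2}\le2^{j'-3}.$$
By (P2), the label of $x$ is supported on $I(x)\cup I(c)$. We can therefore compute it in time $O(1+|I(x)|+|I(c)|)$.

On $G_x$, apply goodness with $\rho=2^{j+1}$, which is permitted by (5) and the cluster diameter bound. Every list and label involved in processing $x$ then has size
$$O\big(s2^{p(g+4)}\big)=O(L\sqrt d).$$
So one epoch costs $O(d+L^3\sqrt d)=O(d)$ for $x$. Outside $G_x$, it costs $O(dL^2)$. It remains to count epochs.

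*Points of $Q$.* Each takes part in $J/g=O(1+\log n/L)$ epochs. If $d\ge n^{1/6}$, this is $O(1)$. Otherwise $|Q|\le\sqrt n$. In both cases $|Q|J/g=O(n)$, so by (3) the expected total cost is $O(nd)$.

*Points of $B$.* By (1) and (5), every level $j$ visited by $b$ satisfies $2^{j+1}\ge\mathrm{dist}(b,Q)/d$. By (4), the number of levels visited is therefore at most
$$5L+2+\log_2\frac{\|b-h(b)\|}{\mathrm{dist}(b,Q)}.$$
This bound depends only on $h$, so it is independent of $G_b$. Its expectation is $O(L)=O(g)$ by Lemma 3 and Jensen's inequality. The expected cost for $b$ is thus $O(d+dL^2\Pr[\neg G_b])=O(d)$.

The whole construction takes expected time $O(nd)$.

### 3.4 Stretch

For the analysis, consider the *full descent* of a point $x\in Q\cup B$, which starts at level $J$. For $q\in Q\setminus\{x\}$, put $\tau(x,q)=2^j$, where $j$ is the lowest level at which this descent visits the cluster containing $q$. By (P1), $j\ge1$. Put $\tau(q,q)=0$.

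Condition on $\lambda$ and on the shifts above level $j$. Suppose the full descent of $x$ reaches the level-$j$ cluster of $q$, with center $c$. Both $|x-c|_*$ and $|q-c|_*$ are less than $2^j$. By (P2), the labels of $x$ and $q$ can differ only in a fixed set of at most
$$N_{x-c}(2^{j-3})+N_{q-c}(2^{j-3})$$
entries. This set has size at most $\alpha$, where we may always take $\alpha=d$, and may take $\alpha=2\cdot8^ps$ on $G_x$.

By (P3), $\Pr[\tau(x,q)=2^j\mid\lambda]\le4\alpha|x-q|_*/2^j$. Summing over levels gives, for every $u>0$,
$$\Pr[\tau(x,q)\ge u\mid\lambda]\le8\alpha|x-q|_*/u.\tag{6}$$

Now fix $q\in Q$ and $b\in B$, and put $r=\|q-b\|$. We prove two tail bounds.

**A bound for moderate $t$.** Conditioning on $h$ and using (6) with $\alpha=d$ gives
$$\Pr[\tau(b,h(b))>2^{j_b}]\le8/d.$$
Here we use that the event is impossible when $j_b=J$.

Outside this event, the full descent of $b$ passes through the cluster where its actual descent starts. Both descents therefore end in the same cluster. Writing $\tau(b,q)=2^j$, the parent of $b$ then lies in the level-$j$ cluster of $q$ and is within $*$-distance $2^j$ of $b$. By (P4), the path from $b$ to $q$ has $*$-length at most $5\tau(b,q)$.

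On $G_b$, every edge of this path is good, so its $\ell_p$ length is at most $5\kappa\tau(b,q)$. Also, (2) gives $\Pr[|b-q|_*>\sqrt t\,r]\le t^{-1/2}$. Combining these facts with (3), and with (6) for $\alpha=O(s)$, yields
$$\Pr[\mathrm{len}_T(q,b)>tSr]\le\frac9d+\frac1{\sqrt t}+O\!\left(\frac{\kappa s}{S\sqrt t}\right)=O\!\left(\frac1d+\frac1{\sqrt t}\right).\tag{7}$$

**A bound for large $t$.** Walk in the tree from $b$ to $h(b)$ and then to $q$. By (5), (P4) and (1), we always have
$$\mathrm{len}_T(q,b)\le d\big(6\cdot2^{j_b}+4\tau(h(b),q)\big).$$
Lemma 3 gives $\mathbb E\|b-h(b)\|\le4d^2r$. Hence $\mathbb E2^{j_b}\le4d^6r$ by (4), and $\mathbb E|h(b)-q|_*\le5d^3r$ by (1). Since $h$ is independent of the clusters, (6) gives $\Pr[\tau(h(b),q)\ge u]\le40d^4r/u$. Together with Markov's inequality for $2^{j_b}$, this shows
$$\Pr[\mathrm{len}_T(q,b)>tSr]=O(d^7/t).\tag{8}$$

Use (7) for $t\le d^8$ and (8) for $t>d^8$. In both ranges the bound is $O(t^{-1/8})$. This proves Proposition 5. ∎

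## 4. Estimating distances from few coordinates

### 4.1 Preprocessing

Build $\nu=\lceil32p\rceil+1$ independent trees using Proposition 5. For each $q\in Q$, fix a nearest neighbor $b_q\in B$, and define
$$\sigma_q=\frac{\min_T\mathrm{len}_T(q,b_q)}{S\,r_q},\qquad R_q=\min_T\min_{b\in B}\mathrm{len}_T(q,b).$$
The quantities $b_q$ and $\sigma_q$ are used only in the analysis. Two passes over each tree compute all the $R_q$.

We have $\Pr[\sigma_q>t]=O(t^{-\nu/8})$ for $t\ge1$, and $\nu/8>4p$. This and the triangle inequality give
$$\mathbb E\sigma_q^{4p}=O(1),\qquad r_q\le R_q\le S\sigma_qr_q.\tag{9}$$

Add the shortcuts of (F2) to the part of each tree on $Q$. There are $O(n)$ edges and shortcuts in total. For each one, with difference vector $u\neq0$, store $\|u\|$ and a sampler (F1) that returns coordinate $i$ with probability $|u_i|^p/\|u\|^p$. The entire preprocessing takes expected time $O(nd)$.

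Given $q\in Q$ and $b\in B$, we can find in each tree, in $O(L)$ time, a walk from $q$ to $b$ that uses $O(L)$ edges and shortcuts. By the triangle inequality, this walk is no longer than the tree path. Call the shortest of these $\nu$ walks the *route*, and denote its length by $\Lambda(q,b)$. Then
$$\Lambda(q,b_q)\le S\sigma_qr_q.\tag{10}$$

### 4.2 A coin whose bias encodes a distance

**Lemma 7.** After preprocessing, given $q\in Q$ and $b\in B$, one can flip a coin in $O(L)$ time whose probability of heads is $\big(\|q-b\|/\Lambda(q,b)\big)^p$.

*Proof.* Let $v=b-q$ and $\Lambda=\Lambda(q,b)$. Let $u_e$ range over the difference vectors of the route, so that $v=\sum_eu_e$ and $\Lambda=\sum_e\|u_e\|$.

Choose $e$ with probability $\|u_e\|/\Lambda$, and draw a coordinate from its sampler. Coordinate $i$ is chosen with probability
$$\pi_i=\sum_e\frac{\|u_e\|}{\Lambda}\left(\frac{|u_{e,i}|}{\|u_e\|}\right)^p\ \ge\ \left(\sum_e\frac{|u_{e,i}|}{\Lambda}\right)^p\ \ge\ \frac{|v_i|^p}{\Lambda^p}.$$
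The first inequality is Jensen's inequality.

For the chosen $i$, compute $\pi_i$ in $O(L)$ time and report heads with probability $|v_i|^p/(\Lambda^p\pi_i)\le1$. Coordinates with $\pi_i=0$ have $v_i=0$. The total probability of heads is therefore $\sum_i|v_i|^p/\Lambda^p$. ∎

### 4.3 Nearest-neighbor distances

**Lemma 8.** For $q\in Q$ and $1\le m\le d$, there is a procedure $\mathrm{Search}(q,m)$ that takes time $O(nmS^pL^2)$ and returns a value $Y$ with
$$\mathbb E(Y-r_q)^4=O(r_q^4/m^2).$$
The expectation is over both the preprocessing and the procedure.

*Proof.* Put $\delta=(mS^p)^{-1/2}$. For each $b\in B$, flip the coin of Lemma 7 independently $\lceil5L/\delta^2\rceil$ times. Let $\beta_b$ be its bias and $\hat\beta_b$ the observed frequency of heads. Set
$$V_b=\Lambda(q,b)\big(\hat\beta_b^{1/2}+\delta\big)^{2/p}.$$

Define $Y'$ as follows.

- If $|B|\le d$, treat $B$ as one group and put $Y'=\min_bV_b$.
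- Otherwise, split $B$ into $\lceil|B|/d\rceil$ fixed groups of size at most $d$. In each group, select a point minimizing $V_b$. Let $Y'$ be the smallest exact distance from $q$ to a selected point. These exact distances take $O(n)$ time in total.

Return $Y=\min\{Y',R_q\}$. The coin flips dominate the running time and give the stated bound.

Condition on the preprocessing. By (F4), with probability at least $1-2de^{-5L}\ge1-2d^{-4}$, every $b$ in the group containing $b_q$ satisfies
$$|\hat\beta_b^{1/2}-\beta_b^{1/2}|\le\delta.$$
On this event, $V_b\ge\|q-b\|$ throughout that group. In either case of the procedure, it follows that $r_q\le Y\le V_{b_q}$. No assumption on the other groups is needed, because their selected points are evaluated exactly.

On the same event, (10) and $2/p\le2$ give
$$V_{b_q}\le r_q\left(1+2\delta\Big(\frac{\Lambda(q,b_q)}{r_q}\Big)^{p/2}\right)^{2/p}\le r_q\left(1+\frac{2\sigma_q^{p/2}}{\sqrt m}\right)^2.$$
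Thus $|Y-r_q|\le8r_q(1+\sigma_q^p)/\sqrt m$.

Outside this event, both $Y$ and $r_q$ lie in $[0,R_q]$, so $|Y-r_q|\le S\sigma_qr_q$. Taking fourth moments and applying (9),
$$\mathbb E(Y-r_q)^4=O\big(r_q^4(m^{-2}+S^4d^{-4})\big)=O(r_q^4/m^2).\qquad∎$$

## 5. The multilevel estimator

**Proposition 9.** For fixed $Q$ and weights $w_q$, let $F=\sum_qw_qr_q$. In expected time $O(nd)$ one can compute $Z$ with
$$\mathbb EZ=F,\qquad \operatorname{Var}Z=O(L^{p+7}/d)\,F^2.$$

*Proof.* Run the preprocessing of Section 4.1, and denote its outcome by $\mathcal P$. Put $R=\sum_qw_qR_q$. Let $H$ be the largest integer with
$$2^H\le d/(S^pL^3).$$
Since $d$ is sufficiently large, $1\le H\le L$.

For $0\le j<H$, let $Y_j(q)$ be the output of $\mathrm{Search}(q,2^j)$. Put $Y_{-1}(q)=0$. Put $Y_H(q)=r_q$, which we compute by an exact scan of $B$. Define
$$\Delta_j(q)=Y_j(q)-Y_{j-1}(q),\qquad 0\le j\le H.$$
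By Lemma 8 and Minkowski's inequality, for each fixed $q$,
$$\big(\mathbb E\Delta_j(q)^4\big)^{1/2}=O(2^{-j}r_q^2).\tag{11}$$

To generate a *level-$j$ sample*, draw $q$ with probability $w_qR_q/R$, evaluate $\Delta_j(q)$ with fresh randomness, and output
$$X_j=R\,\Delta_j(q)/R_q.$$
Let $\bar X_j$ be the mean of $2^{H-j}$ level-$j$ samples, and return $Z=\sum_{j=0}^H\bar X_j$. All samples are independent given $\mathcal P$.

*Time.* The calls to Search at each level cost $O(n2^HS^pL^2)=O(nd/L)$. There are at most $L+1$ levels. Level $H$ has one sample, and hence makes one exact scan. Including preprocessing, the expected time is $O(nd)$.

*Mean.* The conditional expectations telescope:
$$\mathbb E[Z\mid\mathcal P]=\sum_qw_q\sum_{j=0}^H\mathbb E[Y_j(q)-Y_{j-1}(q)\mid\mathcal P]=\sum_qw_qr_q=F.$$

*Variance.* By (9) and Minkowski's inequality, $(\mathbb ER^2)^{1/2}=O(SF)$. Using $R_q\ge r_q$, Cauchy–Schwarz and (11),
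$$\mathbb EX_j^2=\sum_qw_q\,\mathbb E\!\left[\frac{R\,\Delta_j(q)^2}{R_q}\right]\le\sum_q\frac{w_q}{r_q}\,(\mathbb ER^2)^{1/2}\big(\mathbb E\Delta_j(q)^4\big)^{1/2}=O(2^{-j}SF^2).$$
The conditional mean of $Z$ does not depend on $\mathcal P$. Therefore
$$\operatorname{Var}Z=\mathbb E\operatorname{Var}(Z\mid\mathcal P)\le\sum_{j=0}^H\frac{\mathbb EX_j^2}{2^{H-j}}=O\!\left(\frac{LS}{2^H}\right)F^2=O\!\left(\frac{S^{p+1}L^4}{d}\right)F^2.$$
Finally, $S^{p+1}L^4=L^{p+6+1/p}\le L^{p+7}$. ∎

**Proof of Theorem 1.** If Lemma 4 reports $\mathrm{CH}=0$, return $0$. Otherwise, apply Proposition 9 to the weighted set it produces. This takes expected time $O(nd)$ and gives $\mathbb EZ=\mathrm{CH}$. By the law of total variance,
$$\operatorname{Var}Z\le\operatorname{Var}F+O(L^{p+7}/d)\,\mathbb EF^2=O(L^{p+7}/d)\,\mathrm{CH}^2.$$

Average $\lceil CL^{p+7}/(d\varepsilon^2)\rceil$ independent runs of this entire procedure, where $C$ is a sufficiently large constant. By Chebyshev's inequality, the average lies in $(1\pm\varepsilon/2)\mathrm{CH}$ with probability at least $29/30$. The expected time is
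$$O(nd+n\varepsilon^{-2}L^{p+7}).$$
Abort after 30 times this bound. By Markov's inequality, this adds at most $1/30$ to the failure probability.

If $d\le\varepsilon^{-4}$, then $L=O(\log(2\min\{d,1/\varepsilon\}))$. Otherwise, $\varepsilon^{-2}L^{p+7}\le\sqrt d\,L^{p+7}=O(d)$. Both cases give the stated running time.

Section 6 shows that finite precision adds at most $\varepsilon\,\mathrm{CH}/2$ to the error and at most $1/30$ to the failure probability. ∎

## 6. Finite precision

If $\varepsilon<(nd)^{-1/2}$, brute force takes time $O(n^2d)=O(n/\varepsilon^2)$. We use it in that case, with $\varepsilon$ given in $O(1)$ words as usual. Otherwise, $1/\varepsilon$ and the running time are both $n^{O(1)}$.

Given the random choices, the quadtrees and the trees of Section 3 are built using only $O(\log n)$-bit integers. Up to the final signed sum defining the estimator, every other quantity is nonnegative. Each is obtained through sums, products, quotients, minima and fixed rational powers. Each nonzero quantity lies between $n^{-O(1)}$ and $n^{O(1)}$.

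For any prescribed constant $c$, floating-point numbers of $O(\log n)$ bits therefore give all these quantities to relative error $\eta=n^{-c}$. Each operation takes $O(1)$ time. For a fixed rational power, tabulate its values at the relevant powers of two and on a grid of spacing $\Theta(n^{-1/2})$ in $[1,2]$. A constant number of Taylor terms then gives the required accuracy. The tables take $\sqrt n\,\mathrm{polylog}\,n=O(n)$ time to build.

Apart from random sampling, two choices depend on comparing these quantities: the shortest of the $\nu$ walks, and the selected point in a group. Using the computed values gives a minimizer up to a factor $1+O(\eta)$. This multiplies the right sides of (10) and of $Y\le V_{b_q}$ by $1+O(\eta)$. For $\eta\le1/d$, only the constants in Lemma 8 change. The telescoping identity is unaffected. Thus the analysis applies to an ideal algorithm that makes these two choices from the computed values, but otherwise uses exact values and probabilities.

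Implement each random choice using rounded integer weights. Its distribution is then within total variation distance $\eta\,n^{O(1)}$ of the ideal one, where the exponent does not depend on $c$. There are $n^{O(1)}$ random choices. For sufficiently large $c$, the two algorithms can therefore be coupled so that all choices agree with probability at least $29/30$.

When they agree, their outputs differ by at most $\eta\,n^{O(1)}$. A nonzero Chamfer distance between integer point sets is at least $1$. For sufficiently large $c$, the difference is therefore at most $\varepsilon\,\mathrm{CH}/2$, as required.
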